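\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp Bounds On Disorder In Jammed Point Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Picka proposed to measure the disorder of a point pattern by the fraction $\delta$ of its coordinates which must be listed in order to reproduce it, and argued that $0<\delta<1$ for jammed sphere packings. For locally jammed packings of equal spheres in $\R^d$, the exact range is shown to be $0\le\delta\le(d-1)/(2d)$. If all clusters of diameter $\ell$ are jammed, then the largest value of $\delta$ is of order $1/\ell$, and so collectively jammed packings have $\delta=0$. These results hold whether the coordinates are listed exactly or to high precision.
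\end{abstract}

\maketitle

\section{Introduction}

The grains of a powder, or the atoms of a glass, are often modeled as equal hard spheres whose centres form a random point pattern. When the spheres do not touch, each coordinate of each centre has to be measured separately. When they are jammed, some coordinates can be computed from others. The proportion which cannot be computed describes how much continuous randomness survives jamming.

Picka \cite{picka} introduced this proportion as a disorder statistic $\delta$. He found $\delta=0$ for a lattice and $\delta=1$ for a Markovian hard-core process. For jammed packings he argued informally that $0<\delta<1$, and remarked that the shortest description of a packing would be very hard to determine.

Here the possible values are determined. If no single sphere can move, then $\delta\le 1/4$ in the plane, $\delta\le1/3$ in space, and $\delta\le(d-1)/(2d)$ in $\R^d$. Every value up to this bound is taken by an ergodic process. In two and three dimensions this remains true at volume fractions arbitrarily near close packing. As larger clusters are required to be jammed, the greatest possible $\delta$ falls in inverse proportion to their diameter. The inequality $\delta>0$ therefore fails for every collectively jammed packing.

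\subsection{Earlier quantification of disorder and rigidity}

Most measures of disorder in packings are geometric; they are reviewed in \cite{ts2010}. Measures based on compression have been applied to patterns discretized at a fixed resolution \cite{mcl,gcc}. The statistic $\delta$ instead counts real numbers, and there are two established ways of doing so. One is Kolmogorov complexity over the reals \cite{mp,zk}. The other is R\'enyi's information dimension \cite{renyi}, extended to stochastic processes in \cite{gk}. Both are used below.

The distinction between local and collective jamming is that of Torquato and Stillinger \cite{ts2001}. For infinite packings, collective jamming is taken to mean finite stability \cite{bbc}. Jamming can be tested by linear inequalities \cite{connelly}, which connects it with the zero modes of the contact network.

The Maxwell--Calladine count \cite{calladine} bounds the number of zero modes from below. An upper bound on $\delta$ needs the opposite inequality, and so must allow for redundant contacts. Luo \cite{luo} gave such bounds for planar frameworks of degree four and five. Vill\'anyi \cite{villanyi} bounded the rank of generic frameworks by adding the vertices in random order (see also \cite{jlv}). Vertex orderings are used here too. However, for a vertex of degree $d+1$ in general position, a uniformly random order certifies only $(d+1)/2-1/(d+2)$ constraints on average, and packings need not be in general position. The sharp value $(d+1)/2$ will be obtained, with no genericity assumption, by sweeping a plane through the packing in two opposite directions.

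The upper bound of order $1/\ell$ comes from cutting the packing into cubes. That idea appears in the cutting argument of jamming \cite{wnw,gel} and in bounds for local codes \cite{bpt}. The processes which attain the bounds are built from slabs of a lattice. With the thinnest slabs, their contact network is that of the $d$-dimensional diamond crystal \cite{zt}.

\section{Quantifying disorder by means of list length}

Let $d\ge2$, and let the spheres have diameter 1. A \emph{pattern} is a set $x\subset\R^d$ whose points are at least 1 apart. Two points at distance exactly 1 form a \emph{contact}. Put $W_n=[0,n)^d$, $x_n=x\cap W_n$ and $k_n=|x_n|$. A \emph{process} is a stationary random pattern $X$ of intensity $\rho>0$.

The definition in \cite{picka} does not specify what an algorithm may do with its input list. Suppose that it may perform exact arithmetic and comparisons, and has no irrational constants of its own. For a finite set $A$, let $L(A)$ be the transcendence degree over $\Q$ of the field generated by the coordinates of its points. The shortest input list from which a universal algorithm prints $A$ has length $L(A)$ or $L(A)+1$ \cite{mp,zk}. The statistics for a pattern and for a process are therefore
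\begin{equation*}
\delta_u(x)=\limsup_{n\to\infty}\frac{L(x_n)}{dk_n},\qquad
\delta(X)=\lim_{n\to\infty}\frac{\E L(X_n)}{d\rho n^d}.
\end{equation*}
The second limit exists because $L$ is subadditive and unchanged by integer translations. By the subadditive ergodic theorem \cite{ak}, $L(X_n)/n^d$ also converges almost surely. A translation changes $L(X_n)$ by $O(n^{d-1})$, so the limit is constant when $X$ is ergodic. In that case $L(X_n)/(dk_n)\to\delta(X)$ for almost every realization.

Measured coordinates have finite precision. For an integer $q$, let $X_n^q$ be the set of cells of the cubic grid of side $1/q$ which contain a point of $X_n$. With $H$ denoting Shannon entropy, define
\begin{equation*}
\delta_*(X)=\limsup_{q\to\infty}\ \lim_{n\to\infty}\frac{H(X_n^q)}{d\rho n^d\log q}.
\end{equation*}
This is the fraction of the digits which must be transmitted at high precision. The inner limit exists, and equals the infimum over $n$, by subadditivity of $H$.

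A finite set $A\subset x$ is \emph{jammed} if its spheres have no nonconstant continuous motion without overlap when all other spheres are fixed. The pattern is \emph{locally jammed} if each single sphere is jammed. It is \emph{$\ell$-jammed} if each subset of diameter at most $\ell$ is jammed, and \emph{collectively jammed} if this holds for all $\ell$. A process has one of these properties if its realizations have it almost surely.

\begin{theorem}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] Every locally jammed process satisfies
\begin{equation*}
\delta_*\le\delta\le\frac{d-1}{2d}.
\end{equation*}
If $\delta=(d-1)/(2d)$, then almost surely every sphere has exactly $d+1$ contacts.

\item[(b)] Every number in $[0,(d-1)/(2d)]$ is the common value of $\delta$ and $\delta_*$ for an ergodic locally jammed process. For $d=2,3,8$, its volume fraction can be taken arbitrarily near that of the densest packing.

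\item[(c)] For $\ell>0$, the supremum $\Delta(\ell)$ of $\delta$ over $\ell$-jammed processes satisfies
\begin{equation*}
\frac{d-1}{d\,(\lfloor\sqrt d\,\ell\rfloor+2)}\le\Delta(\ell)\le\frac{d^{3/2}}{\ell+\sqrt d}.
\end{equation*}
The same bounds hold for $\delta_*$. Every collectively jammed process has $\delta=\delta_*=0$.

\item[(d)] A locally jammed process in the plane with mean contact number $z$ satisfies $\delta\le(6-z)/12$. Equality is possible for every $z\in[3,6]$.
\end{enumerate}
The upper bounds in (a) and (c) also hold for $\delta_u(x)$, for each individual pattern which is jammed in the stated sense and has $\liminf k_n/n^d>0$.
\end{theorem}

The proof is given in the examples below, and uses three lemmas. The first shows that it is enough to bound $\delta$ from above and $\delta_*$ from below.

\begin{lemma}\label{compare}
Every process satisfies $\delta_*\le\delta$.
\end{lemma}

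\begin{proof}
Fix $N$, and let $K$ be the largest possible number of points in $W_N$. List $X_N$ in lexicographic order as a point of $\R^{dk}$, with $k\le K$. The smallest algebraic set defined over $\Q$ which contains this point has dimension $L(X_N)$. There are countably many such sets $S_1,S_2,\dots$; let $I$ be the index of the one which occurs.

A bounded part of a real algebraic set of dimension at most $r$ meets $O(q^r)$ grid cells \cite{yc}. Thus $X_N^q$ has $O(q^{\dim S_i})$ possible values when $I=i$, and it has $O(q^{dK})$ possible values in all. Conditioning on $\min(I,j+1)$ gives
\begin{equation*}
H(X_N^q)\le\bigl[\E L(X_N)+dK\,\mathbb{P}(I>j)\bigr]\log q+C_j,
\end{equation*}
with $C_j$ independent of $q$. Now use $\lim_n H(X_n^q)/n^d\le H(X_N^q)/N^d$, and let $q$, $j$ and $N$ tend to infinity in that order.
\end{proof}

A \emph{flex} of a finite set $A$ is a family of vectors $(y_v)_{v\in A}$ such that $(p-v)\cdot(y_p-y_v)=0$ for every contact $\{v,p\}\subset A$. Let $F(A)$ be the dimension of the space of flexes.

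\begin{lemma}\label{order}
Order $A$ in any way, and let $r(v)$ be the dimension of the span of the vectors from $v$ to those earlier points which it touches. Then
\begin{equation*}
L(A)\le F(A)\le\sum_{v\in A}\bigl(d-r(v)\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathbb{K}$ be the field generated by the coordinates. Its derivations form a $\mathbb{K}$-vector space of dimension $L(A)$ \cite[Ch.~VIII]{lang}. A derivation $D$ is determined by the vectors $y_v=Dv$. Applying $D$ to $|p-v|^2=1$ shows that these vectors satisfy the flex equations. The equations have the same rank over $\mathbb{K}$ as over $\R$, so $L(A)\le F(A)$.

If a flex vanishes at all points before $v$, then $y_v$ lies in a subspace of dimension $d-r(v)$. Summing over $v$ gives the second inequality.
\end{proof}

The third lemma is the usual linear test for jamming \cite{connelly}.

\begin{lemma}\label{test}
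A finite set $A\subset x$ is jammed if and only if no nonzero $y$ supported on $A$ satisfies $(p-v)\cdot(y_p-y_v)\ge0$ at every contact of $x$. If $A$ is jammed, it remains so after any sufficiently small displacement of the pattern which preserves the contacts.
\end{lemma}

\begin{proof}
If such a $y$ exists, then the motion $v+ty_v$ shortens no contact, and it creates no overlap for small $t>0$. If none exists, compactness gives $c>0$ such that every $y$ supported on $A$ has a contact with $(p-v)\cdot(y_p-y_v)\le-c|y|$. After the displacement $y$, that contact has squared length at most $1-2c|y|+4|y|^2$, which is less than 1 for small $y\ne0$. A small change in the contact vectors preserves the inequality with $c/2$ in place of $c$.
\end{proof}

\subsubsection{Example: A lattice and a Markovian hard-core process}

A randomly translated lattice is generated by $d$ basis vectors and one translation vector. Hence $L(X_n)\le d^2+d$, and $\delta=\delta_*=0$.

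For a stationary hard-core Strauss process of activity $\lambda$, the conditional intensity is at most $\lambda$. The $k$-point product densities are then at most $\lambda^k$ \cite{mw}, so $X_n^q$ equals a given set of $k$ cells with probability at most $(\lambda q^{-d})^k$. When $q>\sqrt d$, no cell holds two points, and
\begin{equation*}
H(X_n^q)\ge\rho n^d\,(d\log q-\log\lambda).
\end{equation*}
Thus $\delta=\delta_*=1$. Both definitions reproduce the values given for these examples in \cite{picka}.

\subsubsection{Example: A locally jammed packing}

Let $x$ be locally jammed. For $v\in x$, let $U$ be the set of unit vectors from $v$ to the points which it touches. By Lemma~\ref{test}, $U$ lies in no closed half-space bounded by a hyperplane through the origin. Equivalently, $U$ spans $\R^d$ and has a dependency $\sum_{u\in U}\omega_uu=0$ with all $\omega_u>0$.

Let $f$ be a unit vector orthogonal to no member of $U$. Split $U$ into $U^+$ and $U^-$ according to the sign of $f\cdot u$, and let $r^\pm$ be the dimensions of their spans. The vector
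\begin{equation*}
\sum_{u\in U^+}\omega_uu=-\sum_{u\in U^-}\omega_uu
\end{equation*}
lies in both spans. It is nonzero, since its inner product with $f$ is positive. Therefore
\begin{equation}\label{split}
r^++r^-=d+\dim\bigl(\operatorname{span}U^+\cap\operatorname{span}U^-\bigr)\ge d+1.
\end{equation}
Let $g(v)\ge d+1$ be the mean of $r^++r^-$ when $f$ is uniform on the unit sphere.

Apply Lemma~\ref{order} to $x_n$ twice, ordering the points first by increasing and then by decreasing $f\cdot v$. All but $O(n^{d-1})$ points of $x_n$ have all their contacts in $W_n$. For these points, $r(v)=r^-$ in the first order and $r(v)=r^+$ in the second. Averaging over the two orders and over $f$ gives
\begin{equation}\label{sweep}
L(x_n)\le\sum_{v\in x_n}\Bigl(d-\frac{g(v)}2\Bigr)+O(n^{d-1})
\le\frac{d-1}{2}\,k_n+O(n^{d-1}).
\end{equation}
The error term depends only on $d$ and $n$. This proves the bound in (a), both for patterns and for processes.

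Suppose that a process attains the bound. Taking expectations in \eqref{sweep} shows that almost surely $g(v)=d+1$ at every point. The intersection in \eqref{split} is then a line for every admissible $f$, since the splitting is constant near each such $f$. It remains to deduce that $|U|=d+1$.

For any dependency $\sum\mu_uu=0$, put
\begin{equation*}
P_\mu(f)=\sum_{u\in U}\mu_u\max(f\cdot u,0).
\end{equation*}
The vector $\sum_{U^+}\mu_uu$ lies in the intersection, so it is a multiple of $\sum_{U^+}\omega_uu$. The multiplier depends only on $U^+$, and equals $P_\mu(f)/P_\omega(f)$. This ratio is continuous on the unit sphere, because $P_\omega>0$ there, and it takes finitely many values on a dense set. The sphere is connected, so $P_\mu=cP_\omega$ for a constant $c$.

If $U$ contained both $u$ and $-u$, the dependency $u+(-u)=0$ would give $|f\cdot u|=cP_\omega(f)$. This is impossible, as the left side vanishes for some unit vectors $f$ but not for all. The functions $\max(f\cdot u,0)$ therefore have their kinks on distinct hyperplanes, and are linearly independent. It follows that $\mu=c\omega$. The dependencies form a line, and $|U|=d+1$. This completes the proof of (a).

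In the plane, $g$ can be bounded in terms of $|U|$. Contact directions are at least $\pi/3$ apart, so $3\le|U|\le6$ and $|U^\pm|\le3$. Also $r^\pm=\min(2,|U^\pm|)$. Hence $g=3$ when $|U|=3$, and $g=4$ when $|U|\ge5$.

When $|U|=4$, let $\gamma_1,\dots,\gamma_4$ be the successive angles between the contacts. The three contacts bounding $\gamma_i$ and $\gamma_{i+1}$ all lie in $U^+$ with probability
\begin{equation*}
\frac{\max(\pi-\gamma_i-\gamma_{i+1},0)}{2\pi}\le\frac16 .
\end{equation*}
Since the four angles add to $2\pi$, at most two of these four probabilities are nonzero. So $|U^+|=3$ has probability at most $1/3$, and likewise for $U^-$. This gives $g\ge4-2/3$.

In every case $g\ge2+|U|/3$. By \eqref{sweep}, $\delta\le1-(2+z/3)/4=(6-z)/12$, which is the bound in (d).

\subsubsection{Example: A packing of jammed clusters}

Let $x$ be $\ell$-jammed, and put $s=\ell/\sqrt d$. Consider a translate of the array of cubes $[0,s)^d+(s+1)\Z^d$. Each cube has diameter $\ell$, and no contact joins two different cubes. Averaging over translates shows that one of them leaves at most
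\begin{equation*}
k_n\Bigl[1-\Bigl(\frac s{s+1}\Bigr)^d\Bigr]\le\frac{dk_n}{s+1}
\end{equation*}
points of $x_n$ uncovered. Let $B$ consist of these points, together with the points of $x_n$ which have a contact outside $W_n$.

Take a flex of $x_n$ which vanishes on $B$. Its restriction to any one cube, extended by zero, satisfies $(p-v)\cdot(y_p-y_v)=0$ at every contact of $x$. By Lemma~\ref{test} this restriction is zero. A flex is thus determined by its values on $B$, and
\begin{equation*}
L(x_n)\le F(x_n)\le d|B|\le\frac{d^2k_n}{s+1}+O(n^{d-1}).
\end{equation*}
This is the upper bound in (c). Letting $\ell\to\infty$ gives $\delta=0$ for collectively jammed packings.

\subsubsection{Example: A stack of lattice slabs}

All of the lower bounds come from one construction. A lattice is cut into slabs, which are shifted so that each sphere on the face of a slab keeps just one contact with the next slab. The directions of these contacts alternate from one interface to the next. The alternation makes the contact equations independent, and allows randomness to be added without breaking any contact.

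\paragraph{The stack.}
Let $u_1,\dots,u_d$ be unit vectors which form a basis of a lattice. Assume that every nonzero lattice vector other than the $\pm u_i$ has length greater than 1. An orthonormal basis is one example. For $m\in\Z^d$ write $Gm=\sum m_iu_i$, and call $h(m)=\sum m_i$ the \emph{layer} of $m$.

For $i\ge2$, let $\bar u_i$ be the projection of $u_i$ orthogonal to $u_1$. The point of the convex hull of the $\bar u_i$ nearest to the origin is nonzero, and has positive inner product with each $\bar u_i$. A slight change of it gives $\zeta=\sum_{i\ge2}c_i\bar u_i$ with $c_i>0$ and $\zeta\cdot u_i>0$ for all $i\ge2$. For small $t>0$, put
\begin{equation*}
w=\frac{u_1+t\zeta}{|u_1+t\zeta|}=\sum_{i=1}^d a_iu_i,\qquad
\eta=w-u_1=t\zeta+O(t^2).
\end{equation*}
Then all $a_i>0$, and $|u_i+\eta|>1$ for $i\ge2$. Define $w'$, $a_i'$ and $\eta'$ in the same way with $t/2$ in place of $t$. The ratio $a_2/a_1=tc_2/(1-t\sum_{i\ge2} c_i\,u_i\cdot u_1)$ is strictly increasing for small $t$, so
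\begin{equation}\label{alternate}
a_1a_2'\ne a_2a_1'.
\end{equation}

Fix $\alpha\in(0,1/2]$ and a phase $\theta$. Assign $m$ to the \emph{slab} with index $J(m)=\lfloor\alpha h(m)+\theta\rfloor$. Each slab has $\lfloor1/\alpha\rfloor$ or $\lceil1/\alpha\rceil$ layers, so its top and bottom layers are distinct. Let $\tau_0=0$, and let $\tau_{j+1}-\tau_j$ equal $\eta$ for even $j$ and $\eta'$ for odd $j$. With $\bar\eta=(\eta+\eta')/2$, the stack consists of the points
\begin{equation*}
b_m=Gm+\tau_{J(m)}-\theta\bar\eta .
\end{equation*}

Since $|\tau_{J(m)}-\tau_{J(m')}|\le Ct\,|G(m-m')|$, the shifts change every distance by a factor $1+O(t)$. For small $t$, the stack is therefore a pattern with exactly the following contacts:
\begin{itemize}
\item from $m$ to $m+e_i$ within a slab, with contact vector $u_i$, for each $i$;
\item from $m$ in a top layer to $m+e_1$, with contact vector $w$ or $w'$ alternately.
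\end{itemize}
Here $e_1,\dots,e_d$ is the standard basis of $\Z^d$. All other distances are bounded away from 1.

The contact vectors at a sphere are $\{\pm u_i\}$, or $\{-u_1,\dots,-u_d,w\}$, or $\{u_1,\dots,u_d,-w\}$, or one of these with $w'$ in place of $w$. Each set spans $\R^d$ and has a positive dependency, so the stack is locally jammed. From now on, constants may depend on the basis, $t$ and $\alpha$, but not on $\theta$.

\paragraph{Independence of the contacts.}
Orient each contact $e=(m,m')$ towards the higher layer. Put $n_e=b_{m'}-b_m$ and $(Ry)_e=n_e\cdot(y_{m'}-y_m)$. The adjoint of $R$ is
\begin{equation*}
(R^*\omega)_m=\sum_{e\text{ ends at }m}\omega_en_e-\sum_{e\text{ starts at }m}\omega_en_e .
\end{equation*}

\begin{lemma}\label{inverse}
The operator $M=RR^*$ has a bounded inverse on the space of bounded functions on the contacts.
\end{lemma}

\begin{proof}
The first step is to show that $\|\omega\|_2\le C\|R^*\omega\|_2$. Write $(R^*\omega)_m=\sum_i\varphi^i_mu_i$. Consider a slab with $N+1$ layers whose lower interface has vector $w$ and whose upper interface has vector $w'$; the other case is symmetric. Let $\omega_-$ and $\omega_+$ be the values of $\omega$ on these interfaces, indexed by the bottom and top layers of the slab. For $m$ in the bottom layer, the sum along the line in direction $e_i$ telescopes:
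\begin{equation*}
\sum_{j=0}^N\varphi^i_{m+je_i}=a_i\,\omega_-(m)-a_i'\,\omega_+(m+Ne_i).
\end{equation*}
The map $m\mapsto m+Ne_i$ is a bijection between the two layers. Hence
\begin{equation*}
\bigl|\,a_i\|\omega_-\|_2-a_i'\|\omega_+\|_2\,\bigr|\le C\|\varphi\|_{2,\mathrm{slab}} .
\end{equation*}
By \eqref{alternate}, the cases $i=1,2$ together bound both $\|\omega_-\|_2$ and $\|\omega_+\|_2$ by a multiple of $\|\varphi\|_{2,\mathrm{slab}}$. Partial sums along the same lines then bound $\omega$ on the contacts inside the slab. Squaring and summing over the slabs gives the claim.

It follows that $c\le M\le C$ on square-summable functions, for some $0<c<C$. The rest is the standard argument for banded matrices \cite{dms}. In the series
\begin{equation*}
M^{-1}=C^{-1}\sum_{j\ge0}(1-M/C)^j,
\end{equation*}
the $j$th power has norm at most $(1-c/C)^j$, and has zero entries between contacts more than $j$ steps apart. The entries of $M^{-1}$ thus decay exponentially with distance. The number of contacts within $j$ steps grows polynomially, so the rows of $M^{-1}$ are uniformly summable. The same matrix therefore inverts $M$ on bounded functions.
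\end{proof}

\paragraph{Adding randomness.}
Let the vectors $\xi_m$, $m\in\Z^d$, be independent and uniform on $[-\sigma,\sigma]^d$. A displacement $y$ preserves every contact exactly when $Ry+Q(y)=0$, where $Q(y)_e=|y_{m'}-y_m|^2/2$. Consider the equation
\begin{equation}\label{fixed}
y=\xi-R^*M^{-1}\bigl(R\xi+Q(y)\bigr).
\end{equation}
In the supremum norm, $Q(0)=0$ and $\|Q(y)-Q(\tilde y)\|\le2(\|y\|+\|\tilde y\|)\|y-\tilde y\|$. By Lemma~\ref{inverse}, for small $\sigma$ the right side of \eqref{fixed} is a contraction of a ball of radius $C\sigma$. Let $y$ be its fixed point.

Applying $R$ to \eqref{fixed} gives $Ry=-Q(y)$. Take $\sigma$ small enough that $\|y\|<1/4$ and that no other pair of points comes within distance 1. The points $b_m+y_m$ then form a pattern with the same contacts as the stack. There are only finitely many sets of contact vectors in the stack, so by Lemma~\ref{test} this pattern is locally jammed for small $\sigma$.

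To obtain a process, put $Tm=Gm+\alpha h(m)\bar\eta$. Then
\begin{equation*}
b_m=Tm+\psi(\alpha h(m)+\theta),\qquad\psi(s)=\tau_{\lfloor s\rfloor}-s\bar\eta,
\end{equation*}
and $\psi$ is bounded with period 2. Choose $\theta$, independently of $\xi$, from an ergodic invariant law for rotation by $\alpha$ on $\R/2\Z$.

A shift of the labels rotates $\theta$ and shifts $\xi$. This action of $\Z^d$ is ergodic, being the product of an ergodic action and a mixing one. The fixed point $y$ is a limit of iterates, so it is measurable and commutes with the action. Thus $b_m+y_m-Tm$ is a bounded, stationary, ergodic field. With $V$ independent and uniform on $[0,1)^d$, the pattern
\begin{equation*}
X=\{b_m+y_m+TV:m\in\Z^d\}
\end{equation*}
is an ergodic process of intensity $\rho=1/|\det T|$.

\paragraph{The value of the statistic.}
It will be shown that
\begin{equation}\label{value}
\delta(X)=\delta_*(X)=\alpha\,\frac{d-1}{d}.
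\end{equation}
Let $\Lambda=\{m:Tm\in[C,n-C]^d\}$, with $C$ so large that every label in $\Lambda$ gives a point of $X_n$. Then $|\Lambda|=\rho n^d+O(n^{d-1})$, and $X_n$ has $O(n^{d-1})$ other points. The indicator of the top layers is $J(m+e_1)-J(m)$. Summing it along lines parallel to $e_1$ shows that $\Lambda$ has $\alpha|\Lambda|+O(n^{d-1})$ labels in top layers. The same count holds for bottom layers.

For the upper bound, order the points by layer. Away from the boundary of the window, $r(v)=1$ in a bottom layer and $r(v)=d$ elsewhere. Lemma~\ref{order} gives $L(X_n)\le(d-1)\alpha|\Lambda|+O(n^{d-1})$, and so $\delta\le\alpha(d-1)/d$.

For the lower bound, condition on $\theta$ and $V$. Let $Y$ be the space of displacements supported on $\Lambda$ which are annihilated by $R$. One contact starts at each label in a top layer, and $d$ start at every other label. Subtracting the number of contacts which meet $\Lambda$ from the number $N=d|\Lambda|$ of coordinates gives
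\begin{equation*}
D:=\dim Y\ge(d-1)\alpha|\Lambda|-O(n^{d-1}).
\end{equation*}
By \eqref{fixed}, $y-\xi$ lies in the range of $R^*$, and so is orthogonal to $Y$. The restrictions of $y$ and $\xi$ to $\Lambda$ therefore have the same projection on $Y$.

Let $q>\max(4\sqrt d,1/\sigma)$. For $m\in\Lambda$, the cell containing the point with label $m$ is the only occupied cell lying within distance $1/2$ of $b_m+TV$. So the value of $X_n^q$ confines $y|_\Lambda$ to a cube of side $1/q$. It thereby confines the projection of $\xi|_\Lambda$ on $Y$ to a ball of radius $\sqrt N/q$. The projection of $\xi|_\Lambda$ on $Y^\perp$ always lies in the ball of radius $\sigma\sqrt N$ about the origin.

Comparison with a Gaussian integral shows that a $k$-dimensional ball of radius $r\sqrt N$ has volume at most $r^ke^{N/2}(2\pi)^{k/2}$. As $\xi|_\Lambda$ has density at most $(2\sigma)^{-N}$, each value of $X_n^q$ has conditional probability at most
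\begin{equation*}
(2\sigma)^{-N}e^N(2\pi)^{N/2}q^{-D}\sigma^{N-D}\le e^{2N}(\sigma q)^{-D}.
\end{equation*}
Conditioning does not increase entropy, so $H(X_n^q)\ge(\E D)\log(\sigma q)-2N$. Letting $n$ and then $q$ tend to infinity gives $\delta_*\ge\alpha(d-1)/d$. With Lemma~\ref{compare}, this proves \eqref{value}.

As $\alpha$ ranges over $(0,1/2]$, the value \eqref{value} ranges over $(0,(d-1)/(2d)]$. The uncut lattice, randomly translated, supplies the value 0. This proves the first statement of (b).

For $d=2$ and $\alpha=1/2$, the process has $z=3$ and $\delta=1/4$. Mix it with a randomly translated triangular lattice, so that it contributes a fraction $p$ of the intensity. The mixture has $z=6-3p$ and $\delta=p/4=(6-z)/12$, which completes (d). These mixtures are not ergodic when $0<p<1$.

\paragraph{The volume fraction.}
For $d=2,3,8$, the densest packings are given by the root lattices $A_2$, $A_3$ and $E_8$ \cite{cs,hales,viazovska}. Scale the roots to length 1 and take a basis of simple roots. Add a small $\kappa>0$ to each off-diagonal entry of its Gram matrix. This adds $\kappa\sum_{i\ne j}m_im_j$ to the squared length of the vector with coefficients $m$.

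The nonzero coefficients of a root all have the same sign, so every root other than the simple roots and their negatives becomes longer. The remaining nonzero vectors had squared length at least 2, and stay longer than 1. The new basis can therefore be used in the construction. As $\kappa$ and $t$ tend to zero, $1/|\det T|$ tends to the intensity of the root lattice. This completes (b).

\paragraph{The range of jamming.}
Given $\ell$, take an orthonormal basis and put $N_0=\lfloor\sqrt d\,\ell\rfloor+2$ and $\alpha=1/N_0$. Every slab has $N_0$ layers. Two points of $X$ at distance at most $\ell$ have labels with
\begin{equation*}
|h(m)-h(m')|\le\sqrt d\,|m-m'|\le\sqrt d\,\frac{\ell+2\|y\|}{1-Ct}.
\end{equation*}
For small $t$ and $\sigma$, the right side is less than $N_0-1$. The labels of a set of diameter at most $\ell$ then lie in a band of $N_0-1$ consecutive layers.

Any finite set of labels in such a band is jammed in the stack. To see this, note that the top and bottom layers which lie in the band all adjoin a single interface. Suppose that its vector is $w$; the case of $w'$ is the same, and either will do if there are no such layers. Give weight $\omega_e=a_i$ to the contacts with vector $u_i$, and weight 1 to the interface contacts. Then $R^*\omega=0$ throughout the band.

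Let $\tilde y$ be finitely supported in the band, with $R\tilde y\ge0$. Since
\begin{equation*}
\sum_e\omega_e(R\tilde y)_e=\langle R^*\omega,\tilde y\rangle=0
\end{equation*}
and the weights are positive, $R\tilde y=0$. Hence $u_i\cdot\tilde y$ is constant along each line of a slab in direction $e_i$. Such a line has $N_0$ labels, one of which is outside the band. So $u_i\cdot\tilde y=0$ for all $i$, and $\tilde y=0$. By Lemma~\ref{test} the set is jammed.

Up to translation, only finitely many arrangements of labels and adjoining contacts arise from sets of diameter at most $\ell$. By the last part of Lemma~\ref{test}, one sufficiently small $\sigma$ keeps all of them jammed in $X$. Thus $X$ is $\ell$-jammed, and \eqref{value} gives $\delta=\delta_*=(d-1)/(dN_0)$. This is the lower bound in (c), and the theorem is proved.

\section{Discussion}

The statistic separates jammed packings from Markovian hard-core patterns by a wide margin. Fewer than half of the coordinates of a large locally jammed packing need to be listed, whatever the dimension and however the packing was made. The mechanism is not special to spheres. If a finite bar framework has $k$ vertices at which the bars positively span $\R^d$, then the two sweeps show that its rigidity matrix has rank at least $(d+1)k/2$.

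The argument for $\delta>0$ in \cite{picka} was that one half of a poured packing does not determine the other half. That may well be true, but in a collectively jammed packing the remaining choice is discrete once a surface layer is known. A discrete choice can be stored in one integer, and by Lemma~\ref{compare} its cost is also negligible at high precision. Under either definition used here, $\delta$ measures continuous freedom rather than configurational entropy. If a packing consists of a collectively jammed backbone together with rattlers, then subadditivity shows that $\delta$ is at most the fraction of rattlers.

The results also bear on the assessment of packing models. Local jamming and a high volume fraction do not make a model rigid: in three dimensions they are compatible with $\delta=1/3$ at volume fractions arbitrarily near $\pi/\sqrt{18}$. What limits $\delta$ is the size of the clusters which are jammed and, in the plane, the mean contact number. Conversely, a process whose $\delta$ exceeds $d^{3/2}/(\ell+\sqrt d)$ must contain movable clusters of diameter at most $\ell$.

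Two quantities are left undetermined. The bounds on $\Delta(\ell)$ agree in order but not in their constants, and the sharp relation between $\delta$ and the contact number has been found only for $d=2$.

\begin{thebibliography}{99}
\bibitem{picka} J. Picka, \emph{Quantifying disorder in point patterns}, arXiv:0711.3040 (2007).
\bibitem{ts2010} S. Torquato and F. H. Stillinger, Rev. Mod. Phys. \textbf{82}, 2633 (2010).
\bibitem{mcl} S. Martiniani, P. M. Chaikin and D. Levine, Phys. Rev. X \textbf{9}, 011031 (2019).
\bibitem{gcc} A. Z. Guo, K. Chang and N. J. Corrente, \emph{An information-theoretic collective variable for configurational entropy}, arXiv:2602.22440 (2026).
\bibitem{mp} J. L. Monta\~na and L. M. Pardo, Inform. Process. Lett. \textbf{67}, 81 (1998).
\bibitem{zk} M. Ziegler and W. M. Koolen, \emph{Kolmogorov complexity theory over the reals}, arXiv:0802.2027 (2008), Sec.~2.1.
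\bibitem{renyi} A. R\'enyi, Acta Math. Acad. Sci. Hungar. \textbf{10}, 193 (1959).
\bibitem{gk} B. C. Geiger and T. Koch, IEEE Trans. Inf. Theory \textbf{65}, 6496 (2019).
\bibitem{ts2001} S. Torquato and F. H. Stillinger, J. Phys. Chem. B \textbf{105}, 11849 (2001).
\bibitem{bbc} A. Bezdek, K. Bezdek and R. Connelly, Discrete Comput. Geom. \textbf{20}, 111 (1998).
\bibitem{connelly} R. Connelly, European J. Combin. \textbf{29}, 1862 (2008).
\bibitem{calladine} C. R. Calladine, Int. J. Solids Struct. \textbf{14}, 161 (1978).
\bibitem{luo} S. Luo, arXiv:1205.4382 and arXiv:1207.3319 (2012).
\bibitem{villanyi} S. Vill\'anyi, \emph{Every $d(d+1)$-connected graph is globally rigid in $\R^d$}, J. Combin. Theory Ser. B (2025).
\bibitem{jlv} T. Jord\'an, X. Liu and S. Vill\'anyi, \emph{Degree sum conditions for graph rigidity}, arXiv:2510.25689 (2025).
\bibitem{wnw} M. Wyart, S. R. Nagel and T. A. Witten, Europhys. Lett. \textbf{72}, 486 (2005).
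\bibitem{gel} C. P. Goodrich, W. G. Ellenbroek and A. J. Liu, \emph{Stability of jammed packings I: the rigidity length scale}, arXiv:1301.6981 (2013).
\bibitem{bpt} S. Bravyi, D. Poulin and B. Terhal, Phys. Rev. Lett. \textbf{104}, 050503 (2010).
\bibitem{zt} C. E. Zachary and S. Torquato, arXiv:1108.3792 (2011).
\bibitem{ak} M. A. Akcoglu and U. Krengel, J. Reine Angew. Math. \textbf{323}, 53 (1981).
\bibitem{yc} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis} (Springer, 2004), Ch.~5.
\bibitem{lang} S. Lang, \emph{Algebra}, revised 3rd ed. (Springer, 2002).
\bibitem{mw} J. M{\o}ller and R. P. Waagepetersen, \emph{Statistical Inference and Simulation for Spatial Point Processes} (Chapman \& Hall/CRC, 2004).
\bibitem{dms} S. Demko, W. F. Moss and P. W. Smith, Math. Comp. \textbf{43}, 491 (1984).
\bibitem{cs} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed. (Springer, 1999).
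\bibitem{hales} T. C. Hales, Ann. of Math. \textbf{162}, 1065 (2005).
\bibitem{viazovska} M. S. Viazovska, Ann. of Math. \textbf{185}, 991 (2017).
\end{thebibliography}

\end{document}
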